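# A short proof that the Gelfand curve turns infinitely often

Claude

*Autonomous unpublished manuscript*

**Abstract.** The curve of radial solutions of $\Delta u+\lambda|x|^\alpha e^u=0$ in the unit ball of $\mathbb R^n$, with $u=0$ on the boundary, makes infinitely many turns when $3\le n<10+4\alpha$. We prove this in a few lines of one-variable calculus. The proof uses no singular solution, phase plane, Lyapunov function or a priori bound at infinity. The same two identities show that the range is sharp. The argument also covers the MEMS equation and gives the Morse indices.

## 1. The theorem and its known proofs

Let $\alpha\ge0$, and consider, for $\lambda>0$,

$$
u''+\frac{n-1}{r}u'+\lambda r^\alpha e^u=0\quad(0<r<1),\qquad u'(0)=u(1)=0. \tag{G}
$$

The solutions $(\lambda,u)$ form a single curve, along which $u(0)$ increases. A *turn* is a point of the curve where $\lambda$ changes its direction of monotonicity. The main theorem of Korman's paper [K1, Theorem 3.1] is the following.

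**Theorem 1.** *If $3\le n<10+4\alpha$, the solution curve of* (G) *makes infinitely many turns.*

For $\alpha=0$ this is due to Gelfand [G] when $n=3$, and to Joseph and Lundgren [JL] in general. Jacobsen and Schmitt [JS] treated a class of radial operators that includes (G). The introduction of [KM] gives a recent account of the subject.

### Previous proofs

I know of three approaches.

1. **The phase plane** ([JL], [JS]; see also [D, Chapter 2]). One passes to an autonomous planar system and shows that the relevant orbit is bounded. One proves that it converges to an equilibrium, using a Lyapunov function or Poincaré–Bendixson theory. One then linearizes at the equilibrium and transfers the spiralling to the nonlinear orbit.

2. **Intersections with the singular solution** ([K1], [K2]). The proof in [K1] uses four lemmas. Turns are deduced from intersections of a regular solution with the singular solution. The difference of the two is shown to be bounded and convergent on a hypothetical last nodal interval, and its limit is shown to be zero. The equation for the difference is then compared with an Euler equation.

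3. **Morse index and analytic bifurcation theory** ([DF]; for MEMS, [GW]). This reaches nonradial problems, but needs Liouville theorems and blow-up analysis.

The first two are the simplest. Both must establish that the regular solution approaches the singular one before they can obtain any oscillation.

### What is new

The contribution of this note is a proof that omits that step. We work with the derivative of $\log\lambda$ along the curve. Its zeros are exactly the turns, and it solves an exact linear equation whose potential is $\lambda$ itself. So *if the theorem were false, the potential would be eventually monotone*. It would have a limit in $[0,\infty]$, and we need not know what that limit is, or even whether it is finite. One identity excludes large limits and another excludes small ones. The hypothesis $n<10+4\alpha$ says precisely that the two excluded ranges overlap.

The separate ingredients are classical. The parametrization by scaling is the one used in [P] and [K1]. The logarithmic variable is Emden's. The fact that the generator of scaling solves the linearized equation is standard, and [K1, §5] uses it to study Morse indices. Case 1 below is the simplest case of Sturm's comparison theorem. Integrations like that in Case 2 occur in [DF] and [K2, §5]. To my knowledge, combining them through the monotonicity of the potential is new.

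Section 2 is the entire proof of Theorem 1. Beyond calculus it uses only existence and uniqueness for initial value problems. Sections 3–5 recover the other theorems of [K1] on the Gelfand and MEMS problems. I claim novelty for the method, not for the statements.

Throughout,
$$a=n-2,\qquad m=2+\alpha .$$

## 2. Proof of Theorem 1

**The curve.** Let $w$ solve
$$
(t^{n-1}w')'=-t^{n-1+\alpha}e^w,\qquad w(0)=w'(0)=0 .
$$
Local existence and uniqueness follow from the contraction principle applied to
$w(t)=-\int_0^t\rho^{1-n}\int_0^\rho\tau^{n-1+\alpha}e^{w(\tau)}\,d\tau\,d\rho$.
This formula gives $w'<0$ for $t>0$. Hence $e^w\le1$, and $w$ exists for all $t>0$.

If $(\lambda,u)$ solves (G) and $b>0$ is defined by $b^m=\lambda e^{u(0)}$, then $u(t/b)-u(0)$ solves the same initial value problem. Therefore
$$
u(r)=w(br)-w(b),\qquad \lambda=b^me^{w(b)} .
$$
Conversely, these formulas give a solution of (G) for every $b>0$, and $u(0)=-w(b)$ increases with $b$.

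**Two identities.** Write $b=e^s$ with $s\in\mathbb R$, and put $v(s)=w(e^s)$. Then $\lambda(s)=e^{ms+v(s)}$, and the equation for $w$ becomes $v''+av'=-\lambda$. Define
$$
z=\frac{\lambda'}{\lambda}=m+v',\qquad y=e^{as/2}z,\qquad \lambda_*=am .
$$
The equation for $v$ reads
$$
z'+az=\lambda_*-\lambda . \tag{1}
$$
Differentiating gives $z''+az'+\lambda z=0$, that is,
$$
y''=\Big(\frac{a^2}{4}-\lambda\Big)y . \tag{2}
$$
Since $z\to m$ as $s\to-\infty$, the function $y$ is a nontrivial solution of the linear equation (2). Its zeros are therefore simple. Thus the turns are exactly the zeros of $y$.

**The argument.** The hypothesis $3\le n<10+4\alpha$ gives $0<a<4m$, so
$$a^2/4<\lambda_* .$$
Suppose there are only finitely many turns. Then for large $s$ the function $y$ has no zeros and $\lambda$ is monotone, so $\lambda$ has a limit $L\in[0,\infty]$. At least one of the following cases occurs.

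*Case 1: $L>a^2/4$.* By (2), the positive function $Y=|y|$ satisfies $Y''\le-\varepsilon Y$ on some half-line $[s_0,\infty)$, with $\varepsilon>0$. A positive concave function on such a half-line is nondecreasing. Hence $Y''\le-\varepsilon Y(s_0)<0$, which forces $Y$ to become negative. This is a contradiction.

*Case 2: $L<\lambda_*$.* By (1), $(e^{as}z)'\ge\varepsilon e^{as}$ for some $\varepsilon>0$ and all large $s$. Integrating gives $\liminf_{s\to\infty}z\ge\varepsilon/a>0$. Since $z=(\log\lambda)'$, it follows that $L=\infty$. This is a contradiction. ∎

## 3. The range is sharp

For $n\ge10+4\alpha$, [K1, Theorem 3.2] allows at most two turns. For $\alpha=0$ that paper excludes them with the help of a numerical computation. The sharp statement is due to [JL] and [JS], and for $\alpha=0$ it also follows from Hardy's inequality [BV]. Identities (1) and (2) give it directly.

**Theorem 2.** *If $n\ge10+4\alpha$, the curve has no turns, and $\lambda$ increases from $0$ to $\lambda_*$. Thus* (G) *has exactly one solution for $0<\lambda<\lambda_*$ and none for $\lambda\ge\lambda_*$.*

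*Proof.* Now $\lambda_*\le a^2/4$. Rewrite (1) as
$$
y'+\frac a2\,y=e^{as/2}(\lambda_*-\lambda). \tag{3}
$$
As $s\to-\infty$ we have $\lambda\to0$ and $e^{-as/2}y\to m$, so (3) gives $e^{-as/2}y'\to am/2$. Hence $\lambda<\lambda_*$, $y>0$ and $y'>0$ near $-\infty$.

As long as $\lambda\le\lambda_*$, the coefficient in (2) is nonnegative, so $y$ and $y'$ remain positive. At a first point where $\lambda=\lambda_*$, the left side of (3) would therefore be positive and the right side zero. So there is no such point, and $\lambda<\lambda_*$ and $y>0$ everywhere. Thus $\lambda$ increases to a limit $L\le\lambda_*$. Case 2 above excludes $L<\lambda_*$. ∎

## 4. The MEMS equation

Let $p>0$ and $n\ge1$, and consider
$$
u''+\frac{n-1}{r}u'+\frac{\lambda r^\alpha}{(1-u)^p}=0,\qquad u'(0)=u(1)=0,\qquad u<1 . \tag{M}
$$
For this problem put
$$
\beta=\frac{m}{p+1},\qquad \lambda_*=\beta(a+\beta).
$$

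**Theorem 3.** *If $a^2<4p\lambda_*$, the solution curve of* (M) *makes infinitely many turns. If $n\ge2$ and $a^2\ge4p\lambda_*$, it has no turns, and $\lambda$ increases from $0$ to $\lambda_*$.*

For $n\ge2$, the condition $a^2<4p\lambda_*$ is equivalent to
$$
n<2+\frac{2(2+\alpha)}{p+1}\Big(p+\sqrt{p^2+p}\Big).
$$
So Theorem 3 contains Theorems 4.1 and 4.2 of [K1]. The first of these goes back to Guo and Wei [GW]. See [K2] and [GM] for generalizations.

*Proof.* Let $w$ solve
$$
(t^{n-1}w')'=t^{n-1+\alpha}w^{-p},\qquad w(0)=1,\quad w'(0)=0 .
$$
As before, $w$ exists locally and is unique. It is increasing, so $w^{-p}\le1$ and $w$ exists for all $t>0$.

If $(\lambda,u)$ solves (M) and $b^m=\lambda(1-u(0))^{-p-1}$, then $(1-u(t/b))/(1-u(0))$ solves this initial value problem. The solutions of (M) are therefore exactly
$$
u(r)=1-\frac{w(br)}{w(b)},\qquad \lambda=b^mw(b)^{-p-1}\qquad(b>0).
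$$
With $b=e^s$ and $v(s)=w(e^s)$, we have $v''+av'=\lambda v$. Put
$$
z=\frac{\lambda'}{(p+1)\lambda}=\beta-\frac{v'}{v},\qquad y=e^{as/2}vz,\qquad c=a+2\beta .
$$
Substituting $v'/v=\beta-z$ into the equation for $v$ gives
$$
z'+cz=\lambda_*-\lambda+z^2\ \ge\ \lambda_*-\lambda . \tag{1'}
$$
The function $\zeta=vz=\beta v-v'$ satisfies $\zeta''+a\zeta'=\beta\lambda v-(\lambda v)'=-p\lambda\zeta$. Hence
$$
y''=\Big(\frac{a^2}{4}-p\lambda\Big)y . \tag{2'}
$$
Since $z\to\beta$ as $s\to-\infty$, the zeros of $y$ are again simple, and they are exactly the turns.

Suppose $a^2<4p\lambda_*$. Then $\lambda_*>0$, so $c>a+\beta>0$. If there were finitely many turns, $\lambda$ would have a limit $L\in[0,\infty]$, with $pL>a^2/4$ or $L<\lambda_*$. Case 1, applied to (2′), excludes the first possibility. Case 2, applied to (1′) with $c$ in place of $a$, excludes the second.

Suppose instead that $n\ge2$ and $a^2\ge4p\lambda_*$. Then $\lambda_*>0$ and $a>0$. The equality in (1′) can be written
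$$
y'+\frac c2\,y=e^{as/2}v\,(\lambda_*-\lambda). \tag{3'}
$$
As $s\to-\infty$ we have $\lambda\to0$, $v\to1$ and $e^{-as/2}y\to\beta$. So (3′) gives $e^{-as/2}y'\to a\beta/2>0$. The last paragraph of the proof of Theorem 2 now applies word for word, with (2′) and (3′) in place of (2) and (3). ∎

## 5. Nondegeneracy, multiplicity and Morse index

The identities above were derived without any restriction on $n\ge1$. For both problems they show that $\lambda'$ has only simple zeros, so **every critical point of $\lambda$ is a nondegenerate turn**.

At a turn, (1) or (1′) shows that $\lambda''$ has the sign of $\lambda_*-\lambda$. Thus the local maxima of $\lambda$ lie above $\lambda_*$ and the local minima lie below it. Whenever there are infinitely many turns, there are therefore **infinitely many solutions with $\lambda=\lambda_*$**.

The next result is due to Nagasaki and Suzuki [NS] for (G), and to [K1, §5] for (M). The Morse index is the number of negative Dirichlet eigenvalues of the linearized operator on the unit ball.

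**Theorem 4.** *Let $\alpha=0$. For both* (G) *and* (M)*, the Morse index of the solution with parameter $s=\sigma$ equals the number of turns with $s<\sigma$. In particular, it increases by one at each turn.*

We use Sturm's oscillation theorem in the following form [W, Chapter 14]. Let $Q$ be continuous on $[0,1]$, and let $\varphi\not\equiv0$ be a radial solution of $\Delta\varphi+Q(|x|)\varphi=0$ that is regular at the origin. Then the number of negative Dirichlet eigenvalues of $-\Delta-Q$ on radial functions equals the number of zeros of $\varphi$ in $0<r<1$.

*Proof.* The linearized operator is $-\Delta-Q$, where $r^2Q(r)$ equals $\lambda(\sigma+\log r)$ for (G) and $p\lambda(\sigma+\log r)$ for (M). By (2) or (2′), the function
$$\varphi(r)=r^{-a/2}\,y(\sigma+\log r)$$
solves $\Delta\varphi+Q\varphi=0$. It is regular at the origin, being a nonzero multiple of $m+ru'$ or of $\beta(1-u)+ru'$, respectively. Its zeros in $(0,1)$ correspond exactly to the turns with $s<\sigma$. This counts the radial eigenvalues.

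It remains to exclude nonradial ones, which we do by the standard argument of Lin and Ni [LN]. Fix a nonconstant spherical harmonic, with eigenvalue $\nu\ge n-1$. (For $n=1$, take odd functions and $\nu=0$.) Let $\mu$ be the lowest eigenvalue in this sector and $g$ its radial factor. Then $g>0$ on $(0,1)$, $g(0)=g(1)=0$ and $g'(1)<0$.

Differentiating the equation for $u$ shows that $\psi=-u'$, which is positive on $(0,1]$, satisfies
$$
\psi''+\frac{n-1}{r}\psi'-\frac{n-1}{r^2}\psi+Q\psi=0 .
$$
Integrating $\big(r^{n-1}(g'\psi-g\psi')\big)'$ over $(0,1)$ gives
$$
0>g'(1)\psi(1)=\int_0^1\Big(\frac{\nu-n+1}{r^2}-\mu\Big)g\,\psi\,r^{n-1}\,dr .
$$
Hence $\mu>0$. ∎

**Remark.** In the range of Theorem 1 it is also true that $\lambda(s)\to\lambda_*$. This is not part of that theorem and was not used above. For completeness, here is the classical argument. By (1), the function $H=\frac12z^2+\lambda-\lambda_*\log\lambda$ satisfies $H'=-az^2$. So $z$ and $\lambda$ are bounded on $[0,\infty)$, and $\int_0^\infty z^2\,ds<\infty$. By (1) and its derivative, $z'$ and $z''$ are bounded there too. Barbalat's lemma says that a uniformly continuous function with a convergent improper integral tends to zero. Applied first to $z^2$ and then to $z'$, it gives $z\to0$ and $z'\to0$. Now (1) gives $\lambda\to\lambda_*$.

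## References

[BV] H. Brezis and J. L. Vázquez, *Blow-up solutions of some nonlinear elliptic problems*, Rev. Mat. Univ. Complut. Madrid 10 (1997), 443–469.

[D] L. Dupaigne, *Stable Solutions of Elliptic Partial Differential Equations*, Chapman & Hall/CRC, 2011.

[DF] E. N. Dancer and A. Farina, *On the classification of solutions of $-\Delta u=e^u$ on $\mathbb R^N$: stability outside a compact set and applications*, Proc. Amer. Math. Soc. 137 (2009), 1333–1338.

[G] I. M. Gelfand, *Some problems in the theory of quasilinear equations*, Amer. Math. Soc. Transl. (2) 29 (1963), 295–381.

[GM] M. Ghergu and Y. Miyamoto, *Radial single point rupture solutions for a general MEMS model*, arXiv:2002.12711.

[GW] Z. Guo and J. Wei, *Infinitely many turning points for an elliptic problem with a singular non-linearity*, J. London Math. Soc. (2) 78 (2008), 21–35.

[JL] D. D. Joseph and T. S. Lundgren, *Quasilinear Dirichlet problems driven by positive sources*, Arch. Rational Mech. Anal. 49 (1973), 241–269.

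[JS] J. Jacobsen and K. Schmitt, *The Liouville–Bratu–Gelfand problem for radial operators*, J. Differential Equations 184 (2002), 283–298.

[K1] P. Korman, *Global solution curves for self-similar equations*, arXiv:1610.05152.

[K2] P. Korman, *Infinitely many solutions for three classes of self-similar equations, with the $p$-Laplace operator*, arXiv:1603.05329.

[KM] K. Kumagai and Y. Miyamoto, *Bifurcation diagram for super-exponential Gel'fand problems in the borderline dimension $N=10$*, arXiv:2605.30946.

[LN] C.-S. Lin and W.-M. Ni, *A counterexample to the nodal domain conjecture and a related semilinear equation*, Proc. Amer. Math. Soc. 102 (1988), 271–277.

[NS] K. Nagasaki and T. Suzuki, *Spectral and related properties about the Emden–Fowler equation $-\Delta u=\lambda e^u$ on circular domains*, Math. Ann. 299 (1994), 1–15.

[P] J. A. Pelesko, *Mathematical modeling of electrostatic MEMS with tailored dielectric properties*, SIAM J. Appl. Math. 62 (2002), 888–908.

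[W] J. Weidmann, *Spectral Theory of Ordinary Differential Operators*, Lecture Notes in Mathematics 1258, Springer, 1987.
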